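\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OP}{\mathbb OP^2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Remarks}{\medskip\noindent{\bf Remarks}\par}
\newcommand{\rem}[1]{\smallskip\noindent{\bf #1.}\ }

\title{\bf Cayley plane bundles in M-theory\\ and topological modular forms}
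\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The massless multiplet of eleven-dimensional supergravity has been traced to a bundle of Cayley planes over spacetime. The Witten genus of the 27-dimensional total space vanishes for reasons of dimension, but its refinement takes values in $\pi_{27}\tmf\cong\Z/12$. We prove that the refined genus vanishes too. The same holds for every closed String manifold, of any dimension, which is an $\OP$ bundle with structure group $F_4$. This was previously known only modulo torsion. The proof combines a vanishing theorem in the equivariant elliptic cohomology of $\Spin(9)$ and $SU(3)$ with an injectivity property of the $K(2)$-local logarithm.
\end{abstract}

\tableofcontents

\section{Introduction}

We determine the topological Witten genus of Cayley plane bundles. The starting point is the proposal of Sati \cite{S1,S2} that the fields of M-theory come from a bundle $M^{27}\to Y^{11}$ with fiber $\OP=F_4/\Spin(9)$ and structure group $F_4$. In \cite{S2} he gives a condition for $M^{27}$ to be String and shows that its Witten genus is zero. Two observations suggest a sharper question.

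\rem{1} A genus with values in modular forms vanishes on every 27-manifold. However, Ando, Hopkins and Rezk \cite{AHR} refined the Witten genus to an $E_\infty$ map
\[
\Phi:M\mathrm{String}\longrightarrow\tmf .
\]
The group $\pi_{27}\tmf$ is $\Z/12$ \cite{BR}, and each of its elements is the genus of some String manifold \cite{Dev}.

\rem{2} In any dimension, the modular form attached to a String Cayley plane bundle is zero. This is due to Jung, Kreck--Singhof--Stolz, Dessai and H\"ohn; see \cite{Des,McT} for the history. McTague \cite{McT} proved that such bundles give the whole kernel of the Witten genus after inverting 6, in analogy with the theorem of Stolz on $\mathbb HP^2$ bundles \cite{St}. Li \cite{Li} has recently shown that the vanishing fails if the structure group is not required to be $F_4$. None of these results concerns the torsion of $\pi_*\tmf$, which lies at the primes 2 and 3. Symmetry and positive curvature do not by themselves control this torsion, since $S^3$ with its Lie framing has genus $\nu\neq0$.

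\medskip
Throughout, $\Phi$ is any $E_\infty$ map whose characteristic series is $z/\sigma(z)$, with $\sigma$ the Weierstrass function. Our result is the following.

\begin{theorem}\label{main}
Let $\pi:M\to Y$ be a smooth bundle over a closed manifold, with fiber $\OP$ and structure group $F_4$. For every String structure on $M$,
\[
\Phi(M)=0\in\pi_{\dim M}\tmf .
\]
More generally, $\langle\pi^*y,[M]\rangle=0$ in $\pi_*\tmf$ for every $y\in\tmf^*(Y)$.
\end{theorem}

\noindent{\bf Main idea.} {\it The integral over the fiber lifts to genuine equivariant elliptic cohomology at level two, and for suitable subgroups of $F_4$ the group containing this lift is zero.}

\medskip
In section \ref{sec:lift} we express the genus as an integral over the fiber and reduce the structure group. In section \ref{sec:equiv} we prove the vanishing at level two and construct an equivariant Thom class. It is not automatic that this class agrees with the one given by $\Phi$, and section \ref{sec:comp} proves that it does. The key step there is lemma \ref{log}. Section \ref{sec:cons} gives the consequences, and the appendix collects standard facts.

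Several ideas come from earlier work. Vanishing through Jacobi forms of negative index is Liu's method \cite{Liu}, and the geometry behind section \ref{sec:equiv} is Looijenga's \cite{Loo}. Equivariant TMF is due to Lurie \cite{Lur}, Gepner--Meier \cite{GM} and Gepner--Linskens--Pol \cite{GLP}. The computation for $SU(n)$, which we prove in the form we need, goes back to Gepner and Meier and is used by Lin and Yamashita \cite{LY}, who also discuss equivariant String orientations for a restricted class of groups. The use of the $K(2)$-acyclicity of $ko$ comes from \cite{AHR}. We do not assume the existence of an equivariant String orientation.

\section{The Lifted Spacetime}\label{sec:lift}

Write $X=\OP$. Let $\tau$ denote its tangent bundle, and also the vertical tangent bundle of any $X$ bundle. Put $\lambda=\frac12p_1$.

\subsection{String structures}

Since $X$ is 7-connected, $H^4(BF_4;\Z)\cong H^4(B\Spin(9);\Z)$. Let $a$ be the generator which corresponds to $\lambda(V_9)$, where $V_9$ is the vector representation. We also write $a$ for its pullback to $Y$.

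\begin{prop}\label{string}
$M$ admits a String structure if and only if $Y$ is Spin and $\lambda(Y)+2a=0$.
\end{prop}

\begin{proof}
The bundle $\tau$ is associated to the spin representation of $\Spin(9)$, with weights $\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$. So it is Spin, $p_1(\tau)=2\sum t_i^2$, and $\lambda(\tau)=2\pi^*a$. Now use $TM=\tau\oplus\pi^*TY$ and the fact that $\pi^*$ is an isomorphism in degrees at most 7.
\end{proof}

\subsection{The genus as an integral over the fiber}

Fix $p\in\{2,3\}$ and put $R=L_{K(2)}\TMF$. A virtual bundle $\xi$ on a space $U$ defines a local system $L(\xi)$ of invertible $R$-modules, with fibers $R\wedge S^{-\xi}$. Its spectrum of sections $\Gamma(U;L(\xi))$ is the $R$-cohomology of the Thom spectrum $U^\xi$.

A {\it descent} for an $X$ bundle $\pi:M\to Y$ is a pair $(D,\theta)$, where $D$ is an invertible local system on $Y$ and $\theta:L(\tau)\simeq\pi^*D$. We may regard $\theta$ as a section of $L(-\tau)\otimes\pi^*D$. The fiberwise Pontrjagin--Thom collapse then gives a class
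\[
\pi_!\theta\in\pi_0\Gamma(Y;D).
\]
Two descents differ by a class in $[Z,\pic R]$, where $Z$ is the mapping cone of $\pi$ and $\pic R$ is the Picard spectrum. They are equivalent when this class vanishes.

The orientation $\Phi$ factors the map $L:ko\to\pic R$ through the Postnikov section $ko_{\le4}$ \cite{ABGHR,AHR}. As $X$ is 7-connected, every map $M\to\Omega^\infty ko_{\le4}$ factors through $Y$, uniquely up to contractible choice. Applying this to $\tau$ gives a descent $(D_\Phi,\theta_\Phi)$, natural under pullback. We will prove a statement about families.

\begin{theorem}\label{family}
For every $X$ bundle with structure group $F_4$ over a finite complex, $\pi_!\theta_\Phi=0$.
\end{theorem}

\begin{proof}[Proof of theorem \ref{main}, given theorem \ref{family}]
Let $n=\dim M$. A String structure identifies the two maps $M\to\Omega^\infty ko_{\le4}$ defined by $\tau$ and by $\pi^*(n-TY)$. Hence $D_\Phi=L(n-TY)$, and $\theta_\Phi$ is the Thom class of the String structure. The collapse map of $M$ is the composite of that of $Y$ and the fiberwise one. So the image of $\langle\pi^*y,[M]\rangle$ in $\pi_*R$ is the integral over $Y$ of $y\cdot\pi_!\theta_\Phi$, which is zero. This holds for $p=2$ and for $p=3$, and item 4 of the appendix finishes the proof.
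\end{proof}

\subsection{Reduction of the structure group}\label{sec:red}

We choose a connected subgroup $G\subset F_4$ of maximal rank and a normal subgroup $K\subset G$, as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$p$&$G$&$K$&$\bar G=G/K$&$\chi(F_4/G)$\\ \hline
2&$\Spin(9)$&$\Spin(9)$&$1$&3\\
3&$(SU(3)\times SU(3))/\Z_3$&the long root $SU(3)$&$PU(3)$&32
\end{tabular}
\end{center}
In both cases $K\subset\Spin(9)$. Let $Y'\to Y$ be the associated $F_4/G$ bundle. Its fiber has Euler characteristic prime to $p$, so the transfer \cite{BG} shows that $\Gamma(Y;D)\to\Gamma(Y';D)$ is split injective. It therefore suffices to prove theorem \ref{family} for bundles with structure group $G$.

\section{Equivariant Elliptic Cohomology of the Fiber}\label{sec:equiv}

\subsection{The setting}

We use the following results of \cite{GM,GLP}; see also \cite[Theorem A]{LMN}. The spectrum TMF refines to a commutative ring in global spectra for the family of compact abelian Lie groups. In particular there are commutative rings $\TMF_A$ in genuine $A$-spectra, coherent under change of the abelian group $A$. For a TMF-algebra $E$, put $E_A=E\wedge_{\TMF}\TMF_A$.

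The ring $R\wedge_{\TMF}\TMF(5)$ is a faithful $GL_2(\Z/5)$-Galois extension of $R$ \cite{MM}, and is a finite product of Lubin--Tate theories. From now on $E$ is one of the factors. It carries an oriented elliptic curve $\cE$ over the complete local domain $E_0$, with supersingular special fiber. For abelian $A$ let $\cE_A=\mathrm{Hom}(\hat A,\cE)$. For a nontrivial character $w$ of a torus $T$, let $D_w\subset\cE_T$ be the divisor $\ker w$. The cited results give an exact symmetric monoidal functor, natural in $T$,
\[
\mathbb H:(\text{finite $T$-spectra})^{\rm op}\longrightarrow\mathrm{QCoh}(\cE_T),
\qquad \mathbb H(T/A_+)=\cO_{\cE_A},\quad \mathbb H(S^w)=\cO(-D_w),
\]
whose global sections compute $E_T$-cohomology. The induced functor $\mathrm{Mod}(E_T)\to\mathrm{QCoh}(\cE_T)$ is thus fully faithful. It is an equivalence, since its image contains all powers of an ample line bundle. By properness, the $E_A$-cohomology of a finite $A$-spectrum is finitely generated over $E_0$ in each degree.

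For a compact Lie group $H$ and an $H$-space $U$, define
\[
\cC(U)=\lim_{H/A\to U}\mathrm{Mod}(R_A),
\]
the limit being over orbits with abelian isotropy. We use the same notation with $E$ in place of $R$. Put $\Gamma(U;\cF)=\mathrm{map}(1,\cF)$. The following properties are formal.
\begin{itemize}
\item $\cC$ takes colimits to limits, is unchanged by inducing $U$ to a larger group, and inverts maps which are equivalences on the fixed points of all abelian subgroups.
\item $\cC(EH\times U)$ is the category of local systems on the Borel construction $U_{hH}$.
\item A virtual $H$-bundle $\xi$ on $U$ gives an invertible object $L(\xi)$.
\item Genuine $H$-spectra map symmetric monoidally to $\cC(\pt)$, and $\Gamma(U;\cF)=\mathrm{map}(U_+,\cF)$ for $\cF\in\cC(\pt)$.
\end{itemize}
In particular we have transfers. Descents $(D,\theta)$ for $X\times U\to U$ and the classes $\pi_!\theta$ are defined as before, and are natural in $U$.

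For a virtual real representation $W$ of $H$, write $h(H;W)=\Gamma(\pt;L(W))$. If the unit sphere of a representation $V$ is an orbit $H/H'$, there is a fiber sequence
\begin{equation}\label{gysin}
h(H;W+V)\longrightarrow h(H;W)\longrightarrow h(H';W).
\end{equation}
Suppose that $H$ is connected with simple, simply connected derived group, and let $\alpha$ be a long root. The {\it level} of $W$ is $\frac12\sum\langle w,\alpha^\vee\rangle^2$, summed with multiplicities over the pairs $\pm w$ of weights. For simple $H$ it is the integer $\lambda(W)\in H^4(BH;\Z)\cong\Z$. The inclusions
\begin{equation}\label{chain}
\Spin(9)\supset\Spin(8)\supset\Spin(7)\supset\Spin(6)=SU(4)\supset SU(3)\supset SU(2)\supset1
\end{equation}
preserve the level. Each successive quotient is the unit sphere in a representation of level one, namely $\R^9,\R^8,\R^7,\C^4,\C^3,\C^2$.

\subsection{Vanishing at low level}

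The three lemmas of this subsection have coefficients in $E$.

\begin{lemma}\label{sun}
Let $H$ be connected with derived group $SU(n)$, and let $W$ have level $k$ with $0<k<n$. Then $h(H;W)=0$.
\end{lemma}

\begin{proof}
Extend the standard representation of $SU(n)$ to a representation $V$ of $H$. Let $T$ be the maximal torus of elements which are diagonal in $V$. Put $F=H/T$ and $T'=H/SU(n)$. On underlying schemes consider
\[
q:\cE_T=\cE^n\times_\cE\cE_{T'}\longrightarrow Q=\mathrm{Sym}^n(\cE)\times_\cE\cE_{T'},
\]
where the maps to $\cE$ are the sum and $\det V$. The map $q$ is finite and flat of degree $n!$, and $Q$ is a $\mathbb P^{n-1}$ bundle over $\cE_{T'}$.

{\it Localization over $Q$.} Every abelian subgroup of $H$ is conjugate into $T$. Hence $\cC(\pt)=\mathrm{Tot}\,\cC(F^{\bullet+1})$, with $\cC(F)=\mathrm{QCoh}(\cE_T)$. An open set $B\subset Q$ defines an idempotent algebra $1_B$ in $\cC(F)$, supported on $q^{-1}B$ and invariant under the Weyl group $S_n$. For $A\subset T$, every component of $F^A$ contains a $T$-fixed point. So any two maps $H/A\to F$ differ, up to homotopy, by an element of $S_n$, and the two pullbacks of $1_B$ to $F\times F$ agree. Idempotent algebras form a poset, so $1_B$ descends to $\cC(\pt)$. Write $\Gamma_B(U;\cF)=\Gamma(U;\cF\otimes1_B)$. This satisfies Mayer--Vietoris in $B$.

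{\it The \v Cech complex.} Let $B$ be affine. We have
\begin{equation}\label{cech}
\Gamma_B(F^{m+1};L(W))=\Gamma\big(q^{-1}B;\,L(W)\otimes\mathbb H(F_+)^{\otimes m}\big).
\end{equation}
The Bruhat cells filter $\mathbb H(F_+)$ by the line bundles $\cO(-\sum_{\alpha\in I(s)}D_\alpha)$, where $I(s)$ is the inversion set of $s\in S_n$. So $\mathbb H(F_+)$ is even and locally free of rank $n!$. Restriction to the fixed points embeds $\pi_0\mathbb H(F_+)$ in $\prod_s\cO$ by a triangular map, whose determinant has divisor $\frac{n!}2\sum_{\alpha>0}D_\alpha$.

The projections of $F\times F$ give two ring maps $\cO(q^{-1}B)\to\pi_0\Gamma_B(F^2;1)$. At the fixed point $s$ they differ by the action of $s$, so they agree on $\cO(B)$. We obtain a map
\begin{equation}\label{kunneth}
\cO(q^{-1}B)\otimes_{\cO(B)}\cO(q^{-1}B)\longrightarrow\pi_0\Gamma_B(F^2;1).
\end{equation}
The source is the ring of functions on the scheme of orderings of the divisor $\sum[y_i]$, where $y_1,\dots,y_n$ are the weights of $V$. The structure sheaf of this divisor is filtered by the sheaves $\cO(-\sum_{j<i}D_{y_i-y_j})$ on the sections $y_i$. Over the section $y_i$ it remains to order the other $n-1$ points. By induction on $n$, the source also embeds in $\prod_s\cO$ with determinant divisor $\frac{n!}2\sum_{\alpha>0}D_\alpha$. Hence \eqref{kunneth} is an isomorphism.

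By \eqref{cech}, the cosimplicial ring $\pi_0\Gamma_B(F^{\bullet+1};1)$ is therefore the Amitsur complex of the faithfully flat map $\cO(B)\to\cO(q^{-1}B)$. The graded module $\pi_*\Gamma_B(F^{\bullet+1};L(W))$ is cartesian over it. This follows from \eqref{cech} for the first projection, and by symmetry for the others. Faithfully flat descent gives sheaves $\cF_t$ on $Q$ with
\[
\pi_t\Gamma_B(\pt;L(W))=\cF_t(B),\qquad q^*\cF_t=\pi_tL(W).
\]
They are line bundles for one parity of $t$ and zero for the other.

{\it The degree.} A coroot defines a map $\cE\to Q$ which has degree two onto a line in a fiber $\mathbb P^{n-1}$. The pullback of the line bundle $\cF_t$ has degree $-\sum\langle w,\alpha^\vee\rangle^2=-2k$. Thus $\cF_t$ is $\cO(-k)$ on each fiber and has no cohomology. A finite affine cover of $Q$ now gives $h(H;W)=0$.
\end{proof}

\begin{lemma}\label{two}
Let $p=2$, and let $H'\subset H$ be normal with quotient a finite 2-group. If $h(H';W)=0$, then $h(H;W)=0$.
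\end{lemma}

\begin{proof}
We may assume that the index is two. Let $\epsilon$ be the complex sign character of $H/H'$. The sphere $S(\infty\epsilon)$ is built from cells of type $H/H'$, so $\Gamma(S(\infty\epsilon);L(W))=0$. It remains to show that $\lim_mh(H;W+m\epsilon)=0$. Limits commute, so it suffices to prove this with $H$ replaced by an abelian subgroup $A$.

As $\cE$ is supersingular at the closed point, $\cO(\cE[2])$ is a finite local $E_0$-algebra. So $L(\epsilon)$ is trivial over the group of order two, and its Euler class is an element $x$ of the maximal ideal. Our tower is then multiplication by $x$ on $h(A;W)$. The homotopy groups of $h(A;W)$ are finitely generated over the complete ring $E_0$, and $x$ acts topologically nilpotently. Hence $\lim$ and $\lim^1$ vanish.
\end{proof}

\begin{lemma}\label{odd}
Let $p=2$, and let $H$ be $\Spin(n)$ or $(\Spin(4)\times\Spin(4))/\Z_2\subset\Spin(8)$. If $\chi(H/H')$ is odd, then $h(H;W)$ is a retract of $h(H';W)$.
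\end{lemma}

\begin{proof}
Restriction followed by transfer is multiplication by the Burnside class of $H/H'$. It suffices that this class be a unit in the 2-local Burnside ring of every abelian subgroup. By \cite{tD} this holds if $\chi((H/H')^A)$ is odd for all abelian $A$. Write $A=A'\times A''$, with $A'$ finite of odd order and $A''$ the product of a torus and a 2-group. Then $\chi((H/H')^A)\equiv\chi((H/H')^{A'})$ mod 2. A real representation of $A'$ is a sum of rotations and trivial lines, so $A'$ lies in a maximal torus of $H$. Therefore $\chi((H/H')^{A'})=\chi(H/H')$.
\end{proof}

We now return to coefficients in $R$.

\begin{prop}\label{vanish}
Let $H$ be a nontrivial group in \eqref{chain} with $H\subset K$.
\begin{enumerate}
\item If $W$ has level one, then $h(H;W)=0$.
\item If $W$ has level two, then $h(K;W)=0$.
\item If $W$ has level zero, then restriction $h(H;W)\to h(1;W)$ is an equivalence.
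\end{enumerate}
\end{prop}

\begin{proof}
By Galois descent it suffices to work with $E$. Lemma \ref{sun} gives part 1 for $SU(n)$, and part 2 for $p=3$.

Let $p=2$ and let $W$ have level one. The stabilizer in $\Spin(7)$ of a line in $\R^7$ contains $SU(4)$ with index two. The quotient of $\Spin(7)$ by it is $\R P^6$, with $\chi=1$. Lemmas \ref{two} and \ref{odd} give $h(\Spin(7);W)=0$.

For $\Spin(8)$, consider the subgroups
\[
H_0=(SU(2)\times U(1)^3)/\Z_2\ \subset\ H_1\ \subset\ H_2=SU(2)^4/\Z_2\ \subset\ H_3\ \subset\ \Spin(8).
\]
Here $H_1$ is obtained by replacing each $U(1)$ by its normalizer in $SU(2)$, and $H_3$ is the stabilizer of an unordered orthogonal splitting $\R^4\oplus\R^4$. The groups $H_1/H_0$ and $H_3/H_2$ have orders 8 and 4. Moreover $H_2/H_1=(\R P^2)^3$ has $\chi=1$, and $\chi(\Spin(8)/H_3)=192/(16\cdot4)=3$. Lemma \ref{sun} applies to $H_0$. Applying lemmas \ref{two} and \ref{odd} twice each gives $h(\Spin(8);W)=0$.

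The case of $\Spin(9)$ follows from that of $\Spin(8)$ by using $\R P^8$. This proves part 1. Part 2 for $p=2$ follows from \eqref{gysin} with $V=V_9$, applied to a representation of level one. Part 3 follows from part 1 by applying \eqref{gysin} down the chain \eqref{chain}.
\end{proof}

\subsection{Consequences for the Cayley plane}

Let $x_0,x_1,x_2\in X$ be the points described in the appendix, and let $\tau_i$ be the tangent space at $x_i$. The group $K$ fixes $x_0$, and $\tau_0$ has level two.

\begin{lemma}\label{rigid}
Regard $X$ as a $K$-space. Then $\Gamma(\pt;1)\to\Gamma(X;1)$ is an equivalence, and $L(\tau)\simeq\pi^*L(\tau_0)$.
\end{lemma}

\begin{proof}
Let $\xi$ be $0$ or $\pm(\tau-\tau_0)$. Since $\lambda(\tau)$ is pulled back from $BF_4$, the fiber $\xi_{x_i}$ has level zero for the stabilizer of $x_i$ in $K$. We claim that evaluation at $x_1$ gives an equivalence $\Gamma(X;L(\xi))\simeq R$.

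The space $X$ is obtained from the sphere $S^8=S(V_9)$ by attaching the disk of $\tau_0$. The relative term $\Gamma(X,S^8;L(\xi))=h(K;\xi_{x_0}+\tau_0)$ has level two, so it vanishes. If $p=2$, then $\Gamma(S^8;L(\xi))=h(\Spin(8);\xi_{x_1})$. If $p=3$, then $S^8$ is obtained from $x_1$ by attaching the disk of $\C^3\oplus\R^2$, centered at $x_2$. This relative term has level one, so $\Gamma(S^8;L(\xi))=h(SU(3);\xi_{x_1})$. In both cases part 3 of proposition \ref{vanish} proves the claim.

Taking $\xi=0$ gives the first assertion. Next, choose sections of $L(\tau-\tau_0)$ and $L(\tau_0-\tau)$ which are generators at $x_1$. Their product is a unit in $\pi_0\Gamma(X;1)=\pi_0R$. So both are trivializations.
\end{proof}

We now let $G$ act. For a $G$-space $U$, let $\pic(U)$ be the Picard spectrum of $\cC(U)$. Let $k(U)$ be the limit in connective $ko$-modules, over the maps $G/A\to U$, of the group completions of the topological groupoids of real $A$-representations. The construction $L$ is a natural map of spectra $k(U)\to\pic(U)$.

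Let $O$ range over the $G$-orbits isomorphic to $G/K$. They form an $\infty$-groupoid equivalent to $B\bar G$, and their colimit is the $G$-space $E\bar G$. Define, in connective spectra,
\[
P(O)=k(X\times O)\times_{\pic(X\times O)}\pic(O).
\]

\begin{prop}\label{descent}
The spectra $P(O)$ are $K(2)$-acyclic. The bundle $\tau$ determines a point of $\lim_O\Omega^\infty P(O)$, and hence a descent $(D_\eq,\theta_\eq)$ over $E\bar G$. This descent satisfies $\pi_!\theta_\eq=0$.
\end{prop}

\begin{proof}
The map $\pic(O)\to\pic(X\times O)$ is an isomorphism on $\pi_i$ for $i\ge1$, by lemma \ref{rigid}. It is injective on $\pi_0$, because $K$ has a fixed point. So $\Omega^\infty P(O)$ is a union of components of $\Omega^\infty k(X\times O)$, and the cofiber of $P(O)\to k(X\times O)$ is an Eilenberg--MacLane spectrum. Both $ko$-modules and Eilenberg--MacLane spectra are $K(2)$-acyclic, which proves the first assertion.

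By lemma \ref{rigid}, $\tau$ lies in these components for every $O$. It therefore defines a point of the limit, whose image in $\lim_O\Omega^\infty\pic(O)=\Omega^\infty\pic(E\bar G)$ is $D_\eq$. Restriction to $x_0$ shows that $D_\eq|_{G/K}\simeq L(\tau_0)$. Thus $\Gamma(E\bar G;D_\eq)=\lim_O\Gamma(O;D_\eq)$ is a limit of copies of $h(K;\tau_0)$, which is zero.
\end{proof}

\Remarks
\rem{1} The theory over $E\bar G$ is genuine along $K$ and Borel along $\bar G$. This lets us construct the twist $D_\eq$ at $p=3$ without finding a representation of $G$ that realizes it.

\rem{2} Pulling back along $EG\to E\bar G$ gives a descent for the universal bundle $X_{hG}\to BG$, again written $(D_\eq,\theta_\eq)$. Its integral over the fiber is zero.

\section{Comparison with the String Orientation}\label{sec:comp}

Let $Z$ be the mapping cone of $X_{hG}\to BG$. It is 8-connected. Put
\[
R_1=L_{K(1)}R,\qquad g=gl_1R,\qquad g_1=gl_1R_1 .
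\]
The descents $(D_\eq,\theta_\eq)$ and $(D_\Phi,\theta_\Phi)$ differ by a class
\[
c\in[Z,\pic R]=g^1(Z).
\]
We show that $c$ vanishes over every finite complex. Cohomology of pointed spaces is reduced throughout.

\subsection{The logarithm}

The Bousfield--Kuhn functor gives natural equivalences $L_{K(n)}gl_1R'\simeq L_{K(n)}R'$ for $E_\infty$ rings $R'$ \cite{Rezk}. These define logarithms $\ell:g\to R$ and $\ell_1:g_1\to R_1$, and show that $g\to g_1$ is a $K(1)$-equivalence. By \cite[Theorem 4.11]{AHR}, if $R'$ is $E(n)$-local then the fiber of $gl_1R'\to L_ngl_1R'$ has torsion homotopy, vanishing above degree $n$. After $p$-completion, this shows that the fiber of $\ell_1$ has no homotopy above degree 2. It also shows that the chromatic fracture square of $g$ gives a commutative square
\begin{equation}\label{square}
\begin{CD}
g@>{\ell}>>R\\ @VVV @VVV\\ g_1@>>>R_1
\end{CD}
\end{equation}
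whose total fiber has no homotopy above degree 3. The vertical arrows are the natural ones. We need no formula for the bottom arrow.

\begin{lemma}\label{log}
Let $Z'$ be an 8-connected finite complex. A class in $g^1(Z')$ with zero image in both $R^1(Z')$ and $g_1^1(Z')$ is zero.
\end{lemma}

\begin{proof}
Put
\[
N^\times(Z')=\ker\big(g^1(Z')\to g_1^1(Z')\big),\qquad
N^+(Z')=\ker\big(R^1(Z')\to R_1^1(Z')\big).
\]
By \eqref{square} and connectivity, $\ell$ maps $N^\times(Z')$ onto $N^+(Z')$. The group $N^+(Z')$ is finite, by item 5 of the appendix. We prove that $\ell$ is injective on $N^\times(Z')$ by induction on the number of cells, all of which may be taken to have dimension at least 9.

Write $Z'=Z''\cup_fe^n$, with $f$ pointed. Let $S^\times\subset N^\times(Z')$ and $S^+\subset N^+(Z')$ be the subgroups of classes which restrict to zero on $Z''$. The kernel of $g^1(Z')\to g^1(Z'')$ is the cokernel of $f^*:g^0(Z'')\to\pi_{n-1}g$. As a set, $g^0(Z'')$ is $1+R^0(Z'')$, and $f^*(1+x)$ corresponds to $f^*x$ under $\pi_{n-1}g=\pi_{n-1}R$. So this cokernel is $\pi_{n-1}R/f^*R^0(Z'')$, exactly as for the theory $R$. The same holds for $g_1$ and $R_1$, compatibly. Hence both $S^\times$ and $S^+$ are identified with
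\[
\ker\Big(\pi_{n-1}R/f^*R^0(Z'')\longrightarrow\pi_{n-1}R_1/f^*R_1^0(Z'')\Big).
\]
In particular they are finite of the same order.

Given $y\in S^+$, choose $b\in N^\times(Z')$ with $\ell(b)=y$. Then $\ell(b|_{Z''})=0$, so $b\in S^\times$ by induction. Thus $\ell:S^\times\to S^+$ is surjective, and by counting it is bijective. Finally, if $b\in N^\times(Z')$ and $\ell(b)=0$, then $b\in S^\times$ by induction, and so $b=0$.
\end{proof}

\begin{prop}\label{k2}
$\ell(c)=0$.
\end{prop}

\begin{proof}
For each orbit $O$, the natural map $P(O)\to F((X\times O)_{hG+},\pic R)$ has two lifts to $F(O_{hG+},\pic R)$. The first is the Borel restriction of $P(O)\to\pic(O)$. The second is given by $\Phi$, using the equivalence
\[
F(O_{hG+},ko_{\le4})\longrightarrow F((X\times O)_{hG+},ko_{\le4})
\]
on connective covers. Their difference is a map $P(O)\to F(Z_O,\pic R)$, natural in $O$, where $Z_O$ is the cone of $(X\times O)_{hG}\to O_{hG}$. The colimit of the $Z_O$ is $Z$, and $c$ is the image of $\tau$ under the limit of these maps.

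Now compose with $\pic R\to L_{K(2)}\pic R\simeq\Sigma R$. The source $P(O)$ is $K(2)$-acyclic and the target $F(Z_O,\Sigma R)$ is $K(2)$-local. So the space of natural transformations between them is contractible, and $\ell(c)=0$.
\end{proof}

\subsection{The rational part}

Let $T\subset G$ be the maximal torus of the appendix, with Lie algebra $\mathfrak t$, and let $Z_T$ be the cone of $X_{hT}\to BT$. This is the only place where the characteristic series of $\Phi$ is used.

\begin{prop}\label{rat}
The image of $c$ in $(g\wedge H\Q)^1(Z_T)$ is zero.
\end{prop}

\begin{proof}
Over $BT$, the point $x_0$ identifies both $D_\eq$ and $D_\Phi$ with $L(\tau_0)$. Then $\theta_\eq$ and $\theta_\Phi$ become trivializations of $L(\tau-\tau_0)$ on $X_{hT}$. Their ratio is a unit $u\in R^0(X_{hT})$, and $c|_{Z_T}$ is its coboundary, up to sign. Let $u_i$ be the restriction of $u$ to the fixed point $x_i$, so that $u_0=1$. By the localization theorem, it suffices to show that $u_1=u_2=1$ rationally.

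We may pass to $E$, choose a generator of $\pi_2E$, and embed $E_0$ in $\C$. The curve becomes $\C/\Lambda$, and $u_i$ becomes a power series on $\mathfrak t_\C$. Write $\tau_i-\tau_0=\sum_wn_w[w]$ as a virtual sum of characters. The trivialization given by $\Phi$ is, up to sign, the expansion at the origin of
\[
s_i=\prod_w\sigma(w)^{n_w}.
\]
Since $\lambda(\tau_i)=\lambda(\tau_0)$, the quadratic form $\sum n_ww^2$ is zero. For a primitive period $\omega$ with quasi-period $\eta_\omega$,
\[
\sigma(z+m\omega)=(-1)^m\sigma(z)\exp\big(m\eta_\omega(z+m\omega/2)\big).
\]
Translate by $\omega v$, where $v$ is a cocharacter. The exponential factors in $s_i$ cancel because the quadratic form vanishes. The signs cancel because $\sum n_ww(v)\equiv\sum n_ww(v)^2=0$ mod 2. So $s_i$ is a meromorphic function on $(\cE_T)_\C$ with divisor $\sum n_wD_w$. In other words, it is a global trivialization of the line bundle $\pi_0L(\tau_i-\tau_0)$ over $\C$.

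Put $T_K=T\cap K$, which is a torus, and choose a basis $\chi_1,\dots,\chi_r$ of the characters of $T/T_K$. Here $r=0$ for $p=2$ and $r=2$ for $p=3$. As a $T$-space, $E\bar G$ is the union of the spaces $\prod_jS(m\chi_j)$. The functor $\mathbb H$ takes such a space to the structure sheaf of $\bigcap_jmD_{\chi_j}$. Over $\C$ this scheme is
\[
(\cE_{T_K})_\C\times\mathrm{Spec}\,\C[\chi_1,\dots,\chi_r]/(\chi_1^m,\dots,\chi_r^m).
\]
The restriction of $\theta_\eq$ to $x_i$ trivializes the same line bundle over each of these schemes. Its ratio with $s_i$ is a regular function, hence constant along the abelian variety $(\cE_{T_K})_\C$. Therefore $u_i$ is a power series in $\chi_1,\dots,\chi_r$ alone.

The points $x_0$ and $x_i$ are joined by a $T$-invariant 2-sphere whose weight $w$ is nontrivial on $T_K$ (appendix, item 3). The kernel of $w$ fixes this sphere, so $u_i=u_0=1$ on the hyperplane $w=0$. That hyperplane surjects onto the complexified Lie algebra of $T/T_K$. Hence $u_i=1$.
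\end{proof}

\subsection{The $K(1)$-local part}

\begin{prop}\label{k1}
The image of $c$ in $g_1^1(Z)$ is zero.
\end{prop}

\begin{proof}
The logarithm $\ell_1$ identifies $g_1^1(Z)$ with $R_1^1(Z)$. By proposition \ref{rat}, it suffices to show that
\begin{equation}\label{inj}
R_1^1(Z)\longrightarrow(R_1\wedge H\Q)^1(Z_T)
\end{equation}
is injective.

Let $N=R_1\wedge C\eta$, where $C\eta$ is the cofiber of the Hopf map $\eta$. Its homotopy is even and torsion free (appendix, item 6). The endomorphism spectrum of the $R_1$-module $N$ is then even, so its unit extends over $MU$. This makes $N$ a retract of $L_{K(1)}(MU\wedge N)$. By \cite{HS}, $L_{K(1)}MU$ is the localization of a wedge of suspensions of the Adams summand. So $N$ is a retract of a $KU$-module.

For any $KU$-module, holomorphic induction along $G/T$ splits the restriction from $Z$ to $Z_T$ \cite{At}. Hence $N^*(Z)\to N^*(Z_T)$ is injective. The homology of $Z_T$ is free and lies in odd degrees. It follows that $N^*(Z)$ is concentrated in odd degrees and injects into $(N\wedge H\Q)^*(Z_T)$.

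It remains to show that $R_1^1(Z)\to N^1(Z)$ is injective. For $p=3$ this holds because $\eta=0$. For $p=2$, use the exact sequences
\[
R_1^{i+1}(Z)\xrightarrow{\ \eta\ }R_1^i(Z)\longrightarrow N^i(Z).
\]
The second map is zero for $i=2$, because $N^2(Z)=0$. It is also zero for $i=3$. Indeed, $H^*(Z;\Q)$ lies in degrees 1 mod 4 and $\pi_*R_1\otimes\Q$ in degrees 0 mod 4, so $(R_1\wedge H\Q)^3(Z)=0$, while $N^3(Z)$ is detected rationally. The kernel for $i=1$ is therefore
\[
\eta R_1^2(Z)=\eta^2R_1^3(Z)=\eta^3R_1^4(Z).
\]
This is zero because $\pi_3R_1=0$. So \eqref{inj} is injective.
\end{proof}

\begin{proof}[Proof of theorem \ref{family}]
By section \ref{sec:red} we may assume that the bundle is pulled back from $X_{hG}\to BG$. Its mapping cone $Z'$ is an 8-connected finite complex. By propositions \ref{k2} and \ref{k1}, the pullback of $c$ to $Z'$ satisfies the hypotheses of lemma \ref{log}, and so is zero. The two descents are thus equivalent over the base. By proposition \ref{descent}, $\pi_!\theta_\Phi=\pi_!\theta_\eq=0$.
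\end{proof}

\section{Consequences for M-theory and String Bordism}\label{sec:cons}

Combining theorem \ref{main} with proposition \ref{string} gives the statement in twenty-seven dimensions.

\begin{cor}\label{27}
Let $Y^{11}$ be a closed Spin manifold with an $F_4$ bundle such that $\lambda(Y^{11})+2a=0$. Then $M^{27}$ is String, and its genus in $\pi_{27}\tmf\cong\Z/12$ is zero for every String structure.
\end{cor}

Let $I\subset\Omega^{\rm String}_*$ be the ideal of classes represented by $\OP$ bundles with structure group $F_4$.

\begin{cor}
The orientation $\Phi$ induces a ring homomorphism
\[
\Omega_*^{\rm String}/I\longrightarrow\pi_*\tmf .
\]
It is surjective, and is an isomorphism after inverting 6. In particular, a String manifold whose genus is a nonzero torsion class is not String bordant to any such bundle.
\end{cor}

\begin{proof}
The homomorphism exists by theorem \ref{main}. Surjectivity is the theorem of \cite{Dev}, and the statement away from 6 is that of \cite{McT}.
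\end{proof}

\Remarks
\rem{1} The flux of M-theory obeys the quantization law $[G_4]-\frac12\lambda=a_{E_8}$ \cite{Wit}. Suppose that $a_{E_8}$ is the $F_4$ class $a$, a possibility raised in \cite{S2}. Then proposition \ref{string} says that the obstruction to a String structure on $M^{27}$ is the integral class $2[G_4]=\lambda+2a$. Corollary \ref{27} covers every background on which this class vanishes, including those where $Y^{11}$ is not String.

\rem{2} The total space never has a Fivebrane structure, a question considered in \cite{S2}. The class $p_2(M)$ restricts on a fiber to six times a generator of $H^8(\OP;\Z)$, whereas classes from $Y$ restrict to zero.

\rem{3} We make no claim that $I$ is the whole kernel of $\Phi$ at the primes 2 and 3, nor that $M^{27}$ is a String boundary.

\section{Appendix: Facts about $\OP$ and TMF}

The first three items are classical \cite{Ad,BH}. The last three follow from the computation of $\pi_*\tmf$ and its localizations \cite{BR,Beh}.

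\begin{enumerate}
\item {\bf Topology.} The Cayley plane is 7-connected, with cells in dimensions 0, 8 and 16. Its class $p_2$ is six times a generator.

\item {\bf Orbits.} The group $\Spin(9)$ fixes a point $x_0$ and acts on $\tau_0$ by the spin representation. Equivariantly, $X$ is obtained by attaching the disk of $\tau_0$ to the projective line $S^8=S(V_9)$. The subgroup $\Spin(8)$ also fixes two antipodal points $x_1,x_2\in S^8$. A maximal torus $T\subset\Spin(8)$ is maximal in $F_4$, and its fixed points are $x_0,x_1,x_2$.

\item {\bf Subgroups.} The group $\Spin(8)$ is generated by the long roots of $F_4$. Choosing $G\supset T$ at $p=3$, we therefore have $K\subset\Spin(8)$. Each eight-dimensional representation of $\Spin(8)$ restricts to this $SU(3)$ as $\C^3\oplus\R^2$. Any two of the points $x_i$ are the poles of a projective line, which is the one-point compactification of one of these three representations. So at either prime they are joined by a $T$-invariant 2-sphere whose weight is nontrivial on $T\cap K$. The Weyl groups of $F_4$, $\Spin(9)$ and $SU(3)\times SU(3)$ have orders 1152, 384 and 36.

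\item {\bf Detection.} The groups $\pi_n\tmf$ are finitely generated, with torsion only at 2 and 3. For $p=2,3$, the ring $R$ is the completion of TMF at the ideal $(p,j)$, where $j=c_4^3/\Delta$. The map $\pi_*\tmf\otimes\Z_{(p)}\to\pi_*R$ is injective.

\item {\bf Finiteness.} We have $R_1=R[j^{-1}]^\wedge_p$, and each $\pi_nR$ is finitely generated over $\Z_p[[j]]$. For a finite complex $Z'$, the group $R_1^*(Z')$ is thus the completion of the localization of $R^*(Z')$ at the prime ideal $(p)$. An element in the kernel of $R^n(Z')\to R_1^n(Z')$ is killed by a power series not divisible by $p$. It is also killed by a power of $p$, since $R^n(Z')\otimes\Q$ is torsion free over $\Z_p[[j]]$. The kernel is finitely generated over $\Z_p[[j]]$, and so it is finite.

\item {\bf The ordinary locus.} In characteristics 2 and 3, an ordinary elliptic curve has automorphism group $\{\pm1\}$. For $p=3$, the ring $\pi_*R_1$ is therefore even and torsion free. For $p=2$, we have $\pi_*R_1\cong\pi_*KO\otimes\Z_2((j))^\wedge_2$. In this case $\eta$ is detected by the Hasse invariant, which is a unit. So $C\eta$ contributes the regular representation of $\{\pm1\}$ to the descent spectral sequence for $R_1\wedge C\eta$, which is then concentrated on its zero line. At both primes, $\pi_*(R_1\wedge C\eta)$ is even and torsion free.
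\end{enumerate}

\end{document}
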